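\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Ex}{\operatorname{E}}
\newcommand{\Dx}{\operatorname{D}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\ex}{\operatorname{e}}
\renewcommand{\d}{\mathrm{d}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\preceq}{\preccurlyeq}
\def\<{\langle}
\def\>{\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\begin{document}

\title{Perfect Hulls of Unbounded Hardy Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The \emph{perfect hull} of a Hardy field $H$ is the intersection of all maximal Hardy fields containing $H$. Boshernitzan proved that it is differentially algebraic over $H$ if $H$ is bounded, and left the general case open. We show that for unbounded $H$ the perfect hull is the closure of its differentially algebraic part in the ring of continuous germs. As a consequence, Boshernitzan's question has a negative answer.
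\end{abstract}

\maketitle

\section*{Introduction}

\noindent
Germs at $+\infty$ that behave well one at a time may fail to do so together. Each solution of $y''+y=\ex^{x^2}$ lies in a Hardy field, but two distinct solutions never lie in the same one, since their difference oscillates~\cite{B86}. A Hardy field $H$ thus tends to have many maximal Hardy field extensions. The germs common to all of them form the \emph{perfect hull} $\Ex(H)$ of $H$, introduced by Boshernitzan~\cite{B81,B82}. Those elements of $\Ex(H)$ that are differentially algebraic over $H$ form the \emph{$\d$-perfect hull} $\Dx(H)$.

Call $H$ \emph{bounded} if a single continuous germ majorizes all its elements. Countably generated Hardy fields are bounded, and maximal ones are not. Boshernitzan showed in \cite[\S14]{B82} that $\Ex(H)=\Dx(H)$ for bounded $H$. The question whether this holds for every $H$ goes back to that paper; see also \cite{max}. To our knowledge it has remained open.

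In Section~\ref{sec:closure} we attach to an unbounded Hardy field $K$ its \emph{closure}
$$\cl(K)\ :=\ \big\{f\in\Cc:\ \text{for all $\epsilon>0$ in $K$ there is $g\in K$ with $|f-g|\le\epsilon$}\big\}.$$
Here $\Cc$ is the ring of continuous germs, and inequalities are to hold eventually. Although no derivatives occur in this definition, $\cl(K)$ turns out to be a Hardy field. Our main result is proved in Section~\ref{sec:main}:

\begin{theorem}\label{thm:A}
If $H$ is an unbounded Hardy field, then $\Ex(H)=\cl\!\big(\!\Dx(H)\big)$.
\end{theorem}

\noindent
In Section~\ref{sec:trans} we use this to answer Boshernitzan's question, with no set-theoretic assumptions beyond ZFC:

\begin{theorem}\label{thm:B}
Every maximal Hardy field $M$ has a Hardy subfield $H$ such that $\Dx(H)=H\ne M=\Ex(H)$.
\end{theorem}

\noindent
The differential transcendence degree of $M$ over $H$ can here be prescribed, and the least size of a counterexample to $\Ex(H)=\Dx(H)$ is the bounding number $\mathfrak b$.

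Working with only smooth or only analytic Hardy fields gives variants $\Ex^\infty(H)$ and $\Ex^\omega(H)$ of the perfect hull. Aschenbrenner, van den Dries, and van der Hoeven~\cite{rel} proved Boshernitzan's conjecture that $\Ex(\Q)=\Ex^\infty(\Q)=\Ex^\omega(\Q)$. For arbitrary smooth, respectively analytic, $H$ we obtain
$$\Ex^\infty(H)\ =\ \Ex(H)\cap\Cc^\infty,\qquad \Ex^\omega(H)\ =\ \Ex(H)\cap\Cc^\omega,$$
and we show that the three hulls can differ. Section~\ref{sec:compl} asks whether $\Ex(H)$ is the full completion of $\Dx(H)$ for all unbounded $H$. This is independent of ZFC.

\medskip\noindent
The proof of Theorem~\ref{thm:A} has a parallel in the dimension theory for transseries in \cite{dim}. There a nonempty definable subset of a closed $H$-field is seen to be of one of two kinds. Either it has dimension $0$, and then it is uniformly discrete, or it has nonempty interior; the proof in several variables goes by way of the completion. (See \cite[Corollary~3.1, Proposition~4.1, Corollary~4.2]{dim}.) These statements concern a single field, whereas $\Ex(H)$ involves all maximal extensions of $H$ at once. In Section~\ref{sec:scale} we prove a similar dichotomy in which neighborhoods consist of arbitrary germs. Fix a scale, and consider a germ $f$ from a Hardy field extension of $H$ modulo the germs that are negligible at that scale. If $f$ has dimension~$1$ there, we can add an oscillating term to it, so $f\notin\Ex(H)$. If it has dimension $0$, then every maximal Hardy field containing $H$ and $f$ has a solution near $f$ of one fixed differential equation over $H$, and discreteness forces all these solutions to be the same germ.

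\section{Hardy Fields and Their Hulls}\label{sec:prelim}

\noindent
This section fixes terminology and lists the results that we take from the literature. Throughout, $j,k,m,n$ range over $\N$, and ``$\d$-'' stands for ``differentially''.

\subsection*{Germs}
For $f,g\in\Cc$ we write $f\le g$ if $f(t)\le g(t)$ eventually, $f\preceq g$ if $f=O(g)$, and $f\prec g$ if $f=o(g)$. The germ of the identity function is $x$, and $\exp_n$ is the $n$th iterate of $\exp$. We have the differential rings
$$\Cc^{<\infty}\ :=\ \bigcap_n\Cc^n\ \supseteq\ \Cc^\infty\ \supseteq\ \Cc^\omega,$$
where $\Cc^n$, $\Cc^\infty$, $\Cc^\omega$ consist of the germs of $n$ times continuously differentiable, smooth, and analytic functions. \emph{We let $r$ range over the three symbols ${<}\infty$, $\infty$, $\omega$.} A set $S\subseteq\Cc$ is {\bf bounded} if some $\phi\in\Cc$ satisfies $f\le\phi$ for all $f\in S$. A countable union of bounded sets is bounded. The least cardinality of an unbounded subset of $\Cc$ is the uncountable cardinal $\mathfrak b$; see \cite[Section~2]{AvdD}.

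A {\bf Hardy field} is a differential subfield $H$ of $\Cc^{<\infty}$. It is an ordered field, with set of positive elements $H^>$, and for $a\in H$ we have $a\preceq1\Rightarrow a'\prec1$. A germ $f$ is {\bf $H$-hardian} if it lies in a Hardy field extension of $H$, and {\bf hardian} if it is $\Q$-hardian. An $H$-hardian $f$ generates a Hardy field $H\<f\>$ over $H$, which is contained in $\Cc^r$ if $H\cup\{f\}\subseteq\Cc^r$. A Hardy subfield $K$ of a Hardy field $F$ is {\bf $\d$-closed in $F$} if it contains all elements of $F$ that are $\d$-algebraic over $K$.

\subsection*{Hulls}
A Hardy field is {\bf $\Cc^r$-maximal} if it is maximal among the Hardy fields contained in $\Cc^r$, and {\bf $\d$-maximal} if it has no proper $\d$-algebraic Hardy field extension. For a Hardy field $H\subseteq\Cc^r$, let $\Ex^r(H)$ be the intersection of the $\Cc^r$-maximal Hardy fields containing $H$. For $r={<}\infty$ we just say \emph{maximal} and write $\Ex(H)$. We define $\Dx(H)$ as the intersection of the $\d$-maximal Hardy fields containing $H$; by Lemma~\ref{lem:D} below this agrees with the introduction. We call $H$ {\bf perfect} if $\Ex(H)=H$ and {\bf $\d$-perfect} if $\Dx(H)=H$. It is classical that $\d$-maximal Hardy fields, and hence $\d$-perfect ones, contain $\R(x)$ and are closed under $\exp$.

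Here are the facts we need, for any Hardy field $H$.
\begin{enumerate}
\item[(F1)] $H$ is $\d$-maximal iff $H\supseteq\R$, $H$ is real closed, each equation $y'+ay=b$ over $H$ has a solution in $H^\times$, and $H$ has the \emph{differential intermediate value property}: if $P\in H\{Y\}$ takes opposite signs at $a<b$ in $H$, then $P$ has a zero in $H$ between $a$ and $b$. This rests on \cite{ADH,theory}; in this form it is \cite[Theorem~1.3]{rel}.
\item[(F2)] If $H\subseteq\Cc^r$, then every $\d$-algebraic Hardy field extension of $H$ is contained in $\Cc^r$; see \cite[Proposition~1.2]{rel}. So $\Cc^r$-maximal Hardy fields are $\d$-maximal.
\item[(F3)] If $y$ is $H$-hardian and $\d$-algebraic over $H$, then $y\le\exp_n(a)$ for some $n$ and $a\in H(x)$; see \cite[Lemma~5.1]{omega}.
\item[(F4)] Suppose $H$ is bounded. Then every $\d$-algebraic Hardy field extension of $H$ is bounded, and so is $H\<f\>$ for $H$-hardian $f$. Moreover, for each $\phi\in\Cc$ there is an $H$-hardian $z\in\Cc^\omega$ with $z\ge\phi$. See \cite[Lemma~2.1, Corollary~2.5]{AvdD}, which builds on \cite{S}. So $\Cc^r$-maximal Hardy fields are unbounded.
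\item[(F5)] For $f\in\Cc^{<\infty}$ and eventually positive $\epsilon\in\Cc$ there is a $g\in\Cc^\omega$ with $|(f-g)^{(j)}|\le\epsilon$ for all $j$. This form of Whitney's approximation theorem is \cite[Corollary~1.8]{AvdD}.
\item[(F6)] If $H\subseteq\Cc^r$ is bounded, then $\Ex^r(H)$ is $\d$-algebraic over $H$; see \cite[\S14]{B82} and \cite[Section~5]{omega}.
\end{enumerate}
The next two lemmas are not new (cf.~\cite{rel}), but their proofs are short.

\begin{lemma}\label{lem:dclosed}
If $K$ is $\d$-closed in a $\d$-maximal Hardy field $M$, then $K$ is $\d$-maximal.
\end{lemma}
\begin{proof}
The elements that the criterion in (F1) requires of $K$ exist in $M$ and are $\d$-algebraic over $K$.
\end{proof}

\begin{lemma}\label{lem:D}
If $H\subseteq\Cc^r$, then $\Dx(H)=\{g\in\Ex^r(H):\text{$g$ is $\d$-algebraic over $H$}\}$.
\end{lemma}
\begin{proof}
The inclusion $\subseteq$ holds by (F2) and because $H$ has a $\d$-algebraic $\d$-maximal extension. Let $g\in\Ex^r(H)$ be $\d$-algebraic over $H$, and let $M\supseteq H$ be $\d$-maximal. The elements of $M$ that are $\d$-algebraic over $H$ form a Hardy field $M_0$, which is $\d$-maximal by Lemma~\ref{lem:dclosed} and contained in $\Cc^r$ by (F2). Any $\Cc^r$-maximal extension of $M_0$ contains $g$. Hence $g$ is $M_0$-hardian, and so $g\in M_0\subseteq M$.
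\end{proof}

\section{The Closure of an Unbounded Hardy Field}\label{sec:closure}

\noindent
In this section $K$ is an unbounded Hardy field.

\begin{lemma}\label{lem:cof}
$K$ is cofinal in each of its Hardy field extensions. For $h\in K$ with $h\ge x$ there is an $\eta\in K^>$ such that $\eta\le1/\exp_n(h)$ for all $n$.
\end{lemma}
\begin{proof}
An element of an extension that exceeds $K$ would bound $K$. Take an extension $M$ closed under $\exp$. The countable set of all $\exp_n(h)$ is bounded, so it is not cofinal in $M$. Hence it has an upper bound $1/\eta$ in $K$.
\end{proof}

\noindent
The next lemma turns eventual estimates into uniform ones. Counting arguments of this kind are familiar from the study of unbounded families in $\N^\N$.

\begin{lemma}\label{lem:pigeon}
Let $\Delta$ be a coinitial subset of $K^>$. For each $\delta\in\Delta$ fix a representative, also denoted by $\delta$, and a real number $t_\delta$. Then there are $b\in\R$ and $\delta_0,\delta_1,\ldots\in\Delta$ such that $t_{\delta_k}\le b$ for all $k$ and $\delta_k\to0$ uniformly on $[b,+\infty)$.
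\end{lemma}
\begin{proof}
We may assume $\delta\prec1$ for all $\delta\in\Delta$. Increasing $t_\delta$, we arrange that $t_\delta\in\N$ and that $\delta$ is positive and decreasing on $[t_\delta,+\infty)$. The set of all $1/\delta$ is unbounded, so for some $n$ the set $\{1/\delta:t_\delta=n\}$ is unbounded. For $t\ge n$ put $s(t):=\sup\{1/\delta(t):t_\delta=n\}$. If $s$ were finite everywhere, then it would be an increasing real-valued function, and thus majorized by a continuous one. So $s(b)=+\infty$ for some $b\ge n$. Now take $\delta_k$ with $t_{\delta_k}=n$ and $\delta_k(b)\to0$.
\end{proof}

\noindent
In particular, if $f\in\Cc$ and $|f|\le\epsilon$ for all $\epsilon\in K^>$, then $f=0$.

\begin{prop}\label{prop:cl}
$\cl(K)$ is a Hardy field, and $K$ is dense in it.
\end{prop}
\begin{proof}
Each element of $\cl(K)$ is bounded in absolute value by an element of $K$, from which it follows that $\cl(K)$ is a subring of $\Cc$.

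Let $0\ne f\in\cl(K)$. By the preceding remark, $|f|\le3\epsilon$ fails for some $\epsilon\in K^>$. Take $g\in K$ with $|f-g|\le\epsilon$. Then $|g|\le2\epsilon$ fails, so $|g|\ge2\epsilon$ as $K$ is totally ordered, and thus $|f|\ge\epsilon$. Hence $f$ is a unit of $\Cc$. If $\delta\in K^>$, $\delta\le\epsilon/2$, and $g_1\in K$ satisfies $|f-g_1|\le\delta$, then $|1/f-1/g_1|\le2\delta/\epsilon^2$. So $1/f\in\cl(K)$, and $\cl(K)$ is a field.

Next we show that each $f\in\cl(K)$ lies in $\Cc^1$ and that $f'\in\cl(K)$. Let $\epsilon\in K^>$, set $a:=1/\epsilon$, and take $\eta\in K^>$ such that $\eta,\eta a,\eta a'\prec1$. If $u\in K$ and $u\preceq\eta$, then $u''\prec1$ and $u'a=(ua)'-ua'\prec1$. For each $\delta\in K^>$ with $\delta\le\eta$ choose $g_\delta\in K$ with $|f-g_\delta|\le\delta$, and put $g:=g_\eta$ and $u_\delta:=g_\delta-g$. Then $|u_\delta|\le2\eta$. After fixing representatives we can therefore take $t_\delta$ such that on $[t_\delta,+\infty)$ the functions $g$ and $u_\delta$ are of class $\Cc^2$ and
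$$|f-g-u_\delta|\ \le\ \delta,\qquad|u_\delta'|\ \le\ \epsilon,\qquad|u_\delta''|\ \le\ 1.$$
Let $b$ and $(\delta_k)$ be as in Lemma~\ref{lem:pigeon}. Then $u_{\delta_k}\to f-g$ uniformly on $[b,+\infty)$. With $\|\cdot\|$ the supremum norm on this interval and $w=u_{\delta_j}-u_{\delta_k}$, Taylor's formula gives Landau's estimate
$$\|w'\|\ \le\ \frac2s\|w\|+\frac s2\|w''\|\ \le\ \frac2s\|w\|+s\qquad\text{for all real $s>0$.}$$
So $(u_{\delta_k}')$ converges uniformly as well. Hence $f$ is of class $\Cc^1$ on $(b,+\infty)$, with $|f'-g'|\le\epsilon$. As $\epsilon$ was arbitrary, $f'\in\cl(K)$.

By induction $\cl(K)\subseteq\Cc^n$ for all $n$, so $\cl(K)$ is a Hardy field. Density follows from the definition and Lemma~\ref{lem:cof}.
\end{proof}

\begin{cor}\label{cor:clE}
If $K\subseteq\Cc^r$, then $\cl(K)\cap\Cc^r\subseteq\Ex^r(K)$.
\end{cor}
\begin{proof}
Let $M\supseteq K$ be $\Cc^r$-maximal. By Lemma~\ref{lem:cof} we have $\cl(K)\subseteq\cl(M)$. So each $f\in\cl(K)\cap\Cc^r$ is $M$-hardian by Proposition~\ref{prop:cl}, and thus lies in $M$.
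\end{proof}

\section{Dimension at a Given Scale}\label{sec:scale}

\noindent
Fix a hardian germ $h\ge x$, the \emph{scale}. Put $e_n:=\exp_n(h)$. These germs are eventually increasing, and $e_n^2\prec e_{n+1}$. Set
\begin{align*}
A\ =\ A_h\ &:=\ \big\{u\in\Cc^{<\infty}:\ \text{for each $j$ there is an $n$ with $|u^{(j)}|\le e_n$}\big\},\\
N\ =\ N_h\ &:=\ \big\{u\in\Cc^{<\infty}:\ \text{$|u^{(j)}|\le1/e_n$ for all $j$ and $n$}\big\}.
\end{align*}
Then $A$ is a differential ring and $N$ is a differential ideal of $A$. We write $\dot u$ for the image of $u\in A$ in $A/N$, and $\dot P$ for the image of $P\in A\{Y\}$ in $(A/N)\{Y\}$. On a Hardy field containing $h$ this amounts to coarsening the valuation:

\begin{lemma}\label{lem:val}
Let $L$ be a Hardy field with $h\in L$, and let $a\in L$. Then $a\in A$ iff $|a|\le e_n$ for some $n$, and $a\in N$ iff $|a|\le1/e_n$ for all $n$. Thus $L\cap A$ is a convex valuation ring of $L$ with maximal ideal $L\cap N$.
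\end{lemma}
\begin{proof}
We may assume that $L$ is closed under $\exp$. The $a\in L$ with $|a|\le e_n$ for some $n$ form a convex subring $\mathcal O$ of $L$. It suffices to show that $\mathcal O$ and its maximal ideal $\mathfrak m$ are closed under differentiation. From $(1/e_n)'\prec1$ we get $e_n'\prec e_n^2$. So if $|a|\le e_n$, then $a'=e_n(a/e_n)'+(a/e_n)e_n'\preceq e_n^2$. If $a\in\mathfrak m$, then for all $n$ we have $ae_n\prec 1$ and $ae_n'\prec1$, hence $a'e_n=(ae_n)'-ae_n'\prec1$.
\end{proof}

\noindent
For such $L$ we identify the differential residue field $L_h:=(L\cap A)/(L\cap N)$ with a subring of $A/N$. Dividing a nonzero $P\in L\{Y\}$ by a coefficient of largest absolute value arranges that $P\in(L\cap A)\{Y\}$ and $\dot P\ne0$.

\subsection*{Discreteness}
The germs in the next two lemmas need not be hardian.

\begin{lemma}\label{lem:gronwall}
Suppose $w\in N$, $m\ge1$, and $w^{(m)}=\sum_{j<m}b_jw^{(j)}$, where the $b_j\in\Cc$ satisfy $|b_j|\le e_n$. Then $w=0$.
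\end{lemma}
\begin{proof}
We have $W:=\sum_{j<m}(w^{(j)})^2\in N$ and $|W'|\le BW$ for $B:=e_{n+1}$. Take $a\ge0$ such that on $[a,+\infty)$ this inequality holds and $B$ is positive and increasing. Suppose $W(t_0)>0$ for some $t_0\ge a$. Then Gronwall's inequality gives
$$W(t)\ \ge\ W(t_0)\exp\!\Big({-\int_{t_0}^tB}\Big)\ \ge\ W(t_0)\exp\!\big({-tB(t)}\big)\qquad(t\ge t_0).$$
Since $xB\le B^2\le e_{n+2}$, this yields $W\ge W(t_0)/e_{n+3}$, contradicting $W\in N$.
\end{proof}

\begin{lemma}\label{lem:unique}
Let $P\in A\{Y\}$ have order at most $m$, and put $S:=\partial P/\partial Y^{(m)}$. Let $y,z\in A$ be zeros of $P$ such that $y-z\in N$ and $|S(y)|\ge1/e_n$ for some $n$. Then $y=z$.
\end{lemma}
\begin{proof}
Put $w:=z-y$. Taylor expansion at $y$ gives
$$0\ =\ P(z)-P(y)\ =\ a_0w+\cdots+a_mw^{(m)}\quad\text{with $a_0,\dots,a_m\in A$ and $a_m-S(y)\in N$.}$$
So $|a_m|\ge1/(2e_n)$. If $m=0$, then $w=0$ at once. If $m\ge1$, divide by $a_m$ and apply Lemma~\ref{lem:gronwall}.
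\end{proof}

\subsection*{Lifting zeros}
Next comes a form of Hensel's Lemma. Differential henselianity for coarsenings of this kind is studied by Pynn-Coates~\cite{PC}; the case we need follows directly from (F1).

\begin{lemma}\label{lem:lift}
Let $M$ be a $\d$-maximal Hardy field containing $h$. Let $P\in(M\cap A)\{Y\}$ have order at most $m$, put $S:=\partial P/\partial Y^{(m)}$, and let $f\in M\cap A$ satisfy $P(f)\in N$ and $S(f)\notin N$. Then $P$ has a zero $g\in M$ with $f-g\in N$.
\end{lemma}
\begin{proof}
We may assume $P(f)\ne0$. Then $\eta:=|P(f)|^{1/2}$ is a positive element of $M\cap N$. For nonzero $u\in M\cap N$, Lemma~\ref{lem:gronwall} gives $u'/u\notin A$, so $u'\ne0$ and $u/u'\in N$. Applying this to $\eta,\eta',\ldots$ in turn, we find that $\theta:=\eta^{(m)}\ne0$ and $\eta^{(j)}/\theta\in N$ for $j<m$. In particular, $\eta^{(j)}/\theta\in A$ for $j\le m$, and $P(f)/\theta=\pm\eta\cdot(\eta/\theta)\in N$.

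Now expand $P(f\pm\eta)$ at $f$ and divide by $\theta$. Each term of degree at least $2$ in $\eta,\dots,\eta^{(m)}$ then lies in $N$, and so do the linear terms in $\eta,\dots,\eta^{(m-1)}$. Hence
$$P(f\pm\eta)/\theta\ \equiv\ \pm S(f)\mod N.$$
As $M\cap N$ is convex and does not contain $S(f)$, the values $P(f-\eta)$ and $P(f+\eta)$ have opposite signs. By (F1), $P$ has a zero $g\in M$ with $|f-g|\le\eta$.
\end{proof}

\subsection*{The dichotomy}
Let $K$ be a Hardy field containing $h$, and let $f\in A$ be $K$-hardian. Then $\dot f$ lies in the differential field extension $K\<f\>_h$ of $K_h$. We say that $f$ has {\bf dimension $0$ over $K$ at scale $h$} if $\dot f$ is $\d$-algebraic over $K_h$, and {\bf dimension $1$} otherwise. Part (ii) below adapts the perturbation argument behind (F6); see also \cite[Lemma~2.3]{AvdD}.

\begin{prop}\label{prop:dich}
With $K$ and $f$ as above:
\begin{enumerate}
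\item[(i)] if $f$ has dimension $0$ over $K$ at scale $h$, then $f+N$ contains a germ $g\in\Dx\!\big(K\<f\>\big)$ that is $\d$-algebraic over $K$;
\item[(ii)] if $f$ has dimension $1$ over $K$ at scale $h$, then every germ in $f+N$ is $K$-hardian.
\end{enumerate}
\end{prop}
\begin{proof}
For (i), take a nonzero $Q\in K_h\{Y\}$ with $Q(\dot f)=0$, of least order $m$ and then of least degree in $Y^{(m)}$. By minimality, $\partial Q/\partial Y^{(m)}$ does not vanish at $\dot f$. Choose $P\in(K\cap A)\{Y\}$ of order $m$ with $\dot P=Q$, and put $S:=\partial P/\partial Y^{(m)}$. Then $P(f)\in N$ and $S(f)\notin N$. For each $\d$-maximal Hardy field $M\supseteq K\<f\>$, Lemma~\ref{lem:lift} gives a zero $g_M\in M\cap(f+N)$ of $P$. Now $S(g_M)\in M\setminus N$, so $|S(g_M)|\ge1/e_n$ for some $n$ by Lemma~\ref{lem:val}. By Lemma~\ref{lem:unique}, the germ $g:=g_M$ does not depend on $M$. So it lies in $\Dx\!\big(K\<f\>\big)$.

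For (ii), let $y\in f+N$ and $0\ne P\in K\{Y\}$. We claim that $P(y)$ is a unit of $\Cc^{<\infty}$. Arrange that $P\in(K\cap A)\{Y\}$ and $\dot P\ne0$. Then $P(f)\in K\<f\>\setminus N$, so $|P(f)|\ge1/e_n$ for some $n$. Since $P(y)-P(f)\in N$, the claim follows. The quotients $Q(y)/P(y)$ with $P,Q\in K\{Y\}$, $P\ne0$, therefore form a Hardy field that contains $K$ and $y$.
\end{proof}

\section{Perfect Hull $=$ Closure of the $\d$-Perfect Hull}\label{sec:main}

\noindent
Theorem~\ref{thm:A} is the case $r={<}\infty$ of the following.

\begin{theorem}\label{thm:main}
Let $H\subseteq\Cc^r$ be an unbounded Hardy field. Then
$$\Ex^r(H)\ =\ \cl\!\big(\!\Dx(H)\big)\cap\Cc^r.$$
\end{theorem}
\begin{proof}
Every $\Cc^r$-maximal extension of $H$ contains $\Dx(H)$, so the inclusion $\supseteq$ is Corollary~\ref{cor:clE} for $K=\Dx(H)$.

Let $f\in\Ex^r(H)$ and $\epsilon\in\Dx(H)^>$. By Lemma~\ref{lem:cof} we can take $h\in H$ with $h\ge x,\,|f|,\,1/\epsilon$, and then $\eta\in H^>\cap N_h$. Note that $f\in A_h$ and $\eta\sin x\in N_h\cap\Cc^r$.

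Suppose $f$ has dimension $1$ over $H$ at scale $h$. Then $f+\eta\sin x$ is $H$-hardian by Proposition~\ref{prop:dich}(ii), and so lies in a $\Cc^r$-maximal extension of $H$. This extension also contains $f$, and hence $\eta\sin x$. That is impossible, since $\eta\sin x$ is a nonzero germ with arbitrarily large zeros.

So the dimension is $0$, and Proposition~\ref{prop:dich}(i) gives $g\in\Dx\!\big(H\<f\>\big)$, $\d$-algebraic over $H$, with $|f-g|\le1/h\le\epsilon$. Every $\Cc^r$-maximal extension of $H$ is $\d$-maximal and contains $H\<f\>$, so it contains $g$. Thus $g\in\Dx(H)$ by Lemma~\ref{lem:D}.
\end{proof}

\noindent
In particular, an unbounded Hardy field $H$ is perfect iff it is $\d$-perfect and $\cl(H)=H$.

\begin{cor}\label{cor:r}
For every Hardy field $H\subseteq\Cc^r$ we have $\Ex^r(H)=\Ex(H)\cap\Cc^r$.
\end{cor}
\begin{proof}
For unbounded $H$ this follows from the theorem. For bounded $H$ we have $\Ex^r(H)=\Dx(H)=\Ex(H)$ by (F6) and Lemma~\ref{lem:D}.
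\end{proof}

\begin{cor}
A $\Cc^r$-maximal Hardy field $H$ has exactly one maximal Hardy field extension, namely $\cl(H)$.
\end{cor}
\begin{proof}
By (F2) and (F4), $H$ is $\d$-maximal and unbounded. Let $M\supseteq H$ be maximal. Then $\cl(H)\subseteq M$ by Corollary~\ref{cor:clE}. The reverse inclusion says that $H$ is dense in $M$, which for $r=\omega$ is \cite[Theorem~B]{AvdD}. Here is an argument for all $r$. Given $f\in M$ and $\epsilon\in H^>$, take $h\in H$ with $h\ge x,\,|f|,\,1/\epsilon$. In case (i) of Proposition~\ref{prop:dich}, the germ $g\in f+N_h$ lies in $H$ by $\d$-maximality. In case (ii), (F5) gives an analytic $g\in f+N_h$, which is $H$-hardian and so again lies in $H$. In both cases $|f-g|\le\epsilon$.
\end{proof}

\noindent
For the next section we need that taking closures preserves being $\d$-closed.

\begin{lemma}\label{lem:cldclosed}
Let $F$ be a $\d$-perfect Hardy field, and let $K$ be an unbounded Hardy subfield that is $\d$-closed in $F$. Then $L:=F\cap\cl(K)$ is $\d$-closed in $F$.
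\end{lemma}
\begin{proof}
Let $f\in F$ be a zero of a nonzero $P\in L\{Y\}$, and let $\epsilon\in K^>$. Take $h\in K$ with $h\ge x,\,|f|,\,1/\epsilon$, and $\eta\in K^>\cap N_h$. Each element of $L$ is within $\eta$ of an element of $K$, so $L_h=K_h$. Arranging $P\in(L\cap A_h)\{Y\}$ and $\dot P\ne0$, we see that $f$ has dimension $0$ over $K$ at scale $h$. Proposition~\ref{prop:dich}(i) gives $g\in\Dx\!\big(K\<f\>\big)\subseteq F$, $\d$-algebraic over $K$, with $|f-g|\le\epsilon$. Then $g\in K$. Thus $f\in\cl(K)$.
\end{proof}

\section{Transcendental Perfect Hulls}\label{sec:trans}

\noindent
Maximal Hardy fields are perfect and unbounded, so Theorem~\ref{thm:B} is contained in the next result. Together with (F6), it also shows that a perfect Hardy field is bounded iff it is $\d$-algebraic over every subfield of which it is the perfect hull.

\begin{theorem}\label{thm:trans}
Let $F$ be an unbounded perfect Hardy field, of differential transcendence degree $\lambda$ over $\Q$. Then $\lambda$ is uncountable, and for each cardinal $\kappa\le\lambda$ there is a $\d$-perfect Hardy subfield $H$ of $F$ such that $\Ex(H)=F$ and $F$ has differential transcendence degree $\kappa$ over $H$. If $F$ is maximal, then $H$ can be taken to be $\d$-maximal.
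\end{theorem}
\begin{proof}
The cofinality $\mu$ of $F$ is uncountable, because countable sets of germs are bounded. Let $(a_\alpha)_{\alpha<\mu}$ be cofinal in $F$. By recursion on $\alpha<\mu$ choose $c_\alpha\in F$ such that
$$c_\alpha>a_\alpha,\qquad c_\alpha>\exp_n(a)\ \text{ for all $n$ and all $a\in\Q\<x,\,c_\beta:\beta<\alpha\>$}.$$
This is possible, as fewer than $\mu$ elements of $F$ have to be exceeded. The sequence $(c_\alpha)$ is strictly increasing and cofinal in $F$, and by (F3) it is $\d$-algebraically independent over $\Q$. Extend it to a differential transcendence base $B$ of $F$ over $\Q$; so $\lambda\ge\mu$. Let $C$ be the set of $c_\alpha$ with $\alpha$ even. Then $C$ is cofinal in $F$ and $|B\setminus C|=\lambda$.

Since $\kappa\cdot\mu\le\lambda$, we can pick pairwise distinct elements $b_i$ and $u_{i\alpha}$ in $B\setminus C$, for $i<\kappa$ and $\alpha<\mu$. Take $c_{i\alpha}\in C$ with $c_{i\alpha}\ge c_\alpha|u_{i\alpha}|$, and put
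$$v_{i\alpha}\ :=\ b_i+u_{i\alpha}/c_{i\alpha},\qquad\text{so that}\quad|v_{i\alpha}-b_i|\ \le\ 1/c_\alpha.$$
Sending each $u_{i\alpha}$ to $v_{i\alpha}$ and fixing the rest of $B$ defines an automorphism of the differential field $\Q\<B\>$. The image $B'$ of $B$ is therefore again a differential transcendence base of $F$. Let $H$ consist of the elements of $F$ that are $\d$-algebraic over the differential field generated by $B'\setminus\{b_i:i<\kappa\}$. Then $H$ is $\d$-closed in $F$, and the $b_i$ form a differential transcendence base of $F$ over $H$.

Now $H$ contains $C$, so it is unbounded. It also contains the $v_{i\alpha}$, so all $b_i$ lie in $\cl(H)$. Thus $F\cap\cl(H)$ contains $B'$, and it is $\d$-closed in $F$ by Lemma~\ref{lem:cldclosed}. Hence
$$F\ \subseteq\ \cl(H)\ \subseteq\ \Ex(H)\ \subseteq\ \Ex(F)\ =\ F.$$
Finally, $\Dx(H)=H$ by Lemma~\ref{lem:D}, and for maximal $F$ we apply Lemma~\ref{lem:dclosed}.
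\end{proof}

\subsection*{Analytic examples}
By (F2), the $\d$-perfect hull of an analytic Hardy field is analytic. Its perfect hull, in contrast, can contain any hardian germ we like. The next lemma is a small variant of \cite[Corollary~2.4]{AvdD}.

\begin{lemma}\label{lem:step}
Let $K$ be a bounded Hardy field, $f\in K$, and $\phi\in\Cc$ with $\phi\ge1$. Then there is a $K$-hardian $g\in\Cc^\omega$ such that $0<g-f\le1/\phi$ and $g-f<a$ for all $a\in K^>$.
\end{lemma}
\begin{proof}
By (F4), the set of $\exp_n(a)$ with $a\in K(x)$ and $n\in\N$ is bounded, and there is a $K$-hardian $z\ge2\phi$ that exceeds all these germs. By (F3), $y:=f+1/z$ is $\d$-transcendental over $K$. The Hardy field $K\<y\>$ is bounded, so (F5) gives $g\in\Cc^\omega$ such that $(y-g)^{(j)}\prec a$ for all $j$ and all $a\in K\<y\>^\times$. Taylor expansion at $y$ yields $P(g)-P(y)\prec P(y)$ for every nonzero $P\in K\{Y\}$. Hence $g$ is $K$-hardian, and taking $P=Y-f$ shows that $z(g-f)$ tends to $1$.
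\end{proof}

\begin{prop}\label{prop:an}
For each hardian germ $f$ there is a Hardy field $H\subseteq\Cc^\omega$ of cardinality $\mathfrak b$ with $f\in\Ex(H)$.
\end{prop}
\begin{proof}
Take an unbounded family $(\phi_\alpha)_{\alpha<\mathfrak b}$ in $\Cc$ with all $\phi_\alpha\ge1$. We choose $g_\alpha\in\Cc^\omega$ by recursion, such that each $K_\alpha:=\Q\<f,\,g_\beta:\beta<\alpha\>$ is a Hardy field. For $\alpha<\mathfrak b$ the field $K_\alpha$ has cardinality less than $\mathfrak b$, so it is bounded, and we obtain $g_\alpha$ from Lemma~\ref{lem:step} applied to $K_\alpha$, $f$, and $\phi_\alpha$.

Let $H:=\Q\<g_\alpha:\alpha<\mathfrak b\>$. From $0<g_{\alpha+1}-f<g_\alpha-f\le1/\phi_\alpha$ we get $1/(g_\alpha-g_{\alpha+1})\ge\phi_\alpha$. So $H$ is unbounded, and $|H|=\mathfrak b$. Each $\epsilon\in H^>$ lies in some $K_\alpha$, and then $|f-g_\alpha|\le\epsilon$. Thus $f\in\cl(H)\subseteq\Ex(H)$.
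\end{proof}

\noindent
There are hardian germs that are not smooth~\cite{G}, and smooth hardian germs that are not analytic~\cite{RSW}. Taking these for $f$ and using Corollary~\ref{cor:r}, (F2), and (F6), we conclude:

\begin{cor}
For analytic Hardy fields $H$ we have $\Ex^\omega(H)\subseteq\Ex^\infty(H)\subseteq\Ex(H)$, and each of these inclusions is strict for some such $H$. The least cardinality of a Hardy field $H$ with $\Ex(H)\ne\Dx(H)$ is $\mathfrak b$.
\end{cor}

\section{Closure versus Completion}\label{sec:compl}

\noindent
Let $K$ be an unbounded Hardy field, with completion $K^{\operatorname c}$ as an ordered field. Since $K$ is dense in $\cl(K)$, there is a unique ordered field embedding $\cl(K)\to K^{\operatorname c}$ over $K$. Is it surjective?

Under the Continuum Hypothesis it is not when $K$ is maximal, for a classical reason. By \cite{gaps}, $K$ is then an $\eta_1$-set of cardinality and cofinality $\aleph_1$. So it carries a binary tree of height $\omega_1$ of strictly nested closed intervals, with disjoint intervals at each level and with lengths tending to $0$. The branches give $2^{\aleph_1}$ elements of $K^{\operatorname c}$, whereas $\cl(K)=K$.

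The opposite answer follows from Todor\v cevi\'c's Open Coloring Axiom (OCA). This says: if $X$ is a separable metrizable space and $R$ is an open graph on $X$, then either $X$ has an uncountable subset all of whose pairs are edges of $R$, or $X$ is a countable union of sets containing no edge of $R$. It is consistent relative to ZFC and implies $\mathfrak b=\aleph_2$; see \cite[Chapter~8]{T}. The coloring below is modeled on the one used there for gaps in $\N^\N$.

\begin{prop}
Assume \textup{OCA}. Then the embedding $\cl(K)\to K^{\operatorname c}$ is surjective. Hence $\Ex(H)$ is the completion of $\Dx(H)$ for every unbounded Hardy field $H$, and every maximal Hardy field is complete.
\end{prop}
\begin{proof}
The cofinality $\mu$ of $K$ satisfies $\mu\ge\mathfrak b>\aleph_1$. Let $(\epsilon_\alpha)_{\alpha<\mu}$ be strictly decreasing and coinitial in $K^>$. Given $a\in K^{\operatorname c}$, take $g_\alpha\in K$ with $|a-g_\alpha|<\epsilon_\alpha$. Represent $g_\alpha$ and $\epsilon_\alpha$ by continuous functions on $[0,+\infty)$, with $\epsilon_\alpha$ everywhere positive. Identify $\alpha$ with the pair $(g_\alpha,\epsilon_\alpha)$. With the topology of locally uniform convergence these pairs form a separable metrizable space, on which we have the open graph
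$$\alpha\,R\,\beta\quad:\Longleftrightarrow\quad|g_\alpha(t)-g_\beta(t)|>\epsilon_\alpha(t)+\epsilon_\beta(t)\ \text{ for some $t\ge0$.}$$

Suppose $I$ is a set of $\aleph_1$ indices all of whose pairs are edges. As $\mu>\aleph_1$, the positive elements $\epsilon_\alpha-|a-g_\alpha|$ $(\alpha\in I)$ of $K^{\operatorname c}$ have a lower bound in $K^>$. So some $g\in K$ satisfies $|g-g_\alpha|\le\epsilon_\alpha$ for all $\alpha\in I$. Passing to an uncountable subset of $I$, we get $n,k\ge1$ such that for all $\alpha\in I$,
$$|g-g_\alpha|\le\epsilon_\alpha\ \text{ on $[n,+\infty)$},\qquad\epsilon_\alpha\ge1/k\ \text{ on $[0,n]$.}$$
By separability there are distinct $\alpha,\beta\in I$ with $|g_\alpha-g_\beta|\le1/k$ on $[0,n]$. This pair is not an edge, a contradiction.

By OCA there is therefore a cofinal $J\subseteq\mu$ such that $|g_\alpha-g_\beta|\le\epsilon_\alpha+\epsilon_\beta$ on $[0,+\infty)$ for all $\alpha,\beta\in J$. Lemma~\ref{lem:pigeon} gives $b\ge0$ and $\alpha_0,\alpha_1,\ldots\in J$ with $\epsilon_{\alpha_k}\to0$ uniformly on $[b,+\infty)$. There $(g_{\alpha_k})$ converges uniformly to a continuous function $f$, and $|f-g_\alpha|\le\epsilon_\alpha$ for all $\alpha\in J$. So $f\in\cl(K)$, and its image in $K^{\operatorname c}$ is $a$. The remaining assertions follow from Theorem~\ref{thm:A}.
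\end{proof}

\subsection*{Open problems}
Theorem~\ref{thm:A} and (F6) reduce the study of perfect hulls to that of $\d$-perfect hulls, and about these we leave two questions. Proposition~\ref{prop:an} shows that $\Ex(H)$ need not be the union of the perfect hulls of the finitely generated Hardy subfields of $H$. \emph{Is the corresponding statement true for $\Dx(H)$?} Secondly, \emph{does every isomorphism $H_1\to H_2$ of Hardy fields extend to an isomorphism $\Dx(H_1)\to\Dx(H_2)$?}

\end{document}
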